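# The degrees of sets of shortest programs: solutions to problems of Meyer, Schaefer and Teutsch

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1972 Meyer proved that the set MIN of minimal indices of a Gödel numbering is Turing equivalent to $\emptyset''$, and asked whether it is truth-table equivalent to $\emptyset''$. We show that the answer is yes for every optimal numbering, and hence for every Kolmogorov numbering. For general Gödel numberings the answer is no, even for weak truth-table reducibility. We also answer Schaefer's question by constructing a Gödel numbering whose set of indices minimal up to finite differences does not compute $\emptyset'$. The same method proves all three parts of Teutsch's conjecture on spectral sets.

## 1. Introduction

A *numbering* is a sequence $\varphi_0,\varphi_1,\dots$ such that $(e,x)\mapsto\varphi_e(x)$ is partial computable.

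- It is a *Gödel numbering* if for every numbering $\theta$ there is a computable $f$ with $\varphi_{f(e)}=\theta_e$ for all $e$.
- It is *optimal*, or has the *Kolmogorov property*, if for every numbering $\theta$ there is a constant $c$ such that each $\theta_e$ has a $\varphi$-index below $c(e+1)$.

*Kolmogorov numberings* are Gödel numberings with linearly bounded translations. They are optimal, and they include the numbering given by a standard universal machine.

For an equivalence relation $E$ on partial computable functions, the associated *spectral set* is
$$\mathrm{MIN}^E_\varphi=\{e:(\forall j<e)\ \neg(\varphi_j\mathrel E\varphi_e)\}.$$
We write $\mathrm{MIN}_\varphi$ when $E$ is equality, and $\mathrm{MIN}^*_\varphi$ when $E$ is equality up to finitely many differences. Each has a version comparing functions and a version comparing domains. **All our theorems hold for both versions.**

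The sets $\mathrm{MIN}^{\mathrm m}_\varphi$ and $\mathrm{MIN}^{\mathrm T^{(n)}}_\varphi$ correspond to many-one equivalence of domains and Turing equivalence of their $n$-th jumps. As in [16], all computable sets count as many-one equivalent. The usual convention changes $\mathrm{MIN}^{\mathrm m}_\varphi$ only finitely.

### Previous results

**Meyer's problem.** Meyer [12] proved that $\mathrm{MIN}_\varphi\equiv_T\emptyset''$ for every Gödel numbering, and asked whether $\mathrm{MIN}_\varphi\equiv_{tt}\emptyset''$. Kinber [10] constructed a Gödel numbering for which this holds, and Schaefer [13] constructed such a Kolmogorov numbering. For every Gödel numbering, $\emptyset'\le_{wtt}\mathrm{MIN}_\varphi$ [13] and $\emptyset'\not\le_{btt}\mathrm{MIN}_\varphi$ [4].

Related problems one jump lower have been settled: by Kummer for random strings [11], and by Stephan and Teutsch for shortest descriptions of numbers [15]. The latter paper records the problem for MIN as outstanding.

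**Schaefer's problem and Teutsch's conjecture.** For every Gödel numbering,
$$\mathrm{MIN}^*_\varphi\oplus\emptyset'\equiv_T\emptyset''',\qquad \mathrm{MIN}^{\mathrm m}_\varphi\oplus\emptyset''\equiv_T\emptyset''',\qquad \mathrm{MIN}^{\mathrm T^{(n)}}_\varphi\oplus\emptyset^{(n+2)}\equiv_T\emptyset^{(n+4)}.\tag{1}$$
The first equivalence is due to Schaefer [13], who asked whether its oracle $\emptyset'$ can be removed. The others are due to Teutsch [16].

Teutsch removed all the oracles for one Kolmogorov numbering. He conjectured that for general Gödel numberings none of them can be lowered by even one jump [16, Appendix A.2]. Jain, Stephan and Teutsch [7] partially answered Schaefer's question by removing the oracle for every optimal numbering.

### New results

**Theorem A.** *For every optimal numbering $\varphi$, $\mathrm{MIN}_\varphi\equiv_{tt}\emptyset''$.*

**Theorem B.**

1. *There is a Gödel numbering $\varphi$ and a $\Delta^0_2$ set that is not wtt-reducible to $\mathrm{MIN}_\varphi$. In particular, $\emptyset''\not\le_{wtt}\mathrm{MIN}_\varphi$.*
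2. *There is a Gödel numbering $\varphi$ with $\emptyset'\not\le_{tt}\mathrm{MIN}_\varphi$.*

**Theorem C.** *Let $(E,p)$ be one of $(=^*,1)$, $(\equiv_{\mathrm m},2)$, or $(\equiv_{\mathrm T^{(n)}},n+2)$ with $n\ge0$. There is a Gödel numbering $\varphi$ such that*
$$\emptyset^{(k+1)}\not\le_T\mathrm{MIN}^E_\varphi\oplus\emptyset^{(k)}\qquad\text{for every }k<p.$$

Theorems A and B settle Meyer's problem for both classes of numberings. In Theorem C, the case $k=p-1$ is Teutsch's conjecture, so all of (1) is sharp. The case $k=0$ says that each of these spectral sets can fail to compute the halting problem. For $=^*$, this answers Schaefer's question.

### Methods

For Theorem A, we treat rounded counts of minimal indices as hat colours. A $\Sigma^0_2$ event lets us read the hats on one side of a complete bipartite graph and make every player on the other side guess wrongly. A hat-guessing theorem of Butler, Hajiaghayi, Kleinberg and Leighton [1] then reveals which side was read. A preliminary step adapts Kummer's argument [11]. Approximate counts of minimal indices were used earlier in [7, 17].

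For Theorems B and C, we place a standard numbering at sparse positions, as in [13, 16]. We cannot control whether one of its functions is new. Instead, we adjust the number of other minimal indices in the same block, so that the block's pattern stays in a family homogeneous for the reductions being defeated. We homogenize blocks from the top down, as is standard for polarized partition relations [2]. The cone-avoidance step is modelled on arguments for Ramsey's theorem, such as [3].

## 2. Conventions

We use standard computability theory [14] and fix a Gödel numbering $\psi$. A truth-table reduction is the same as an oracle computation that is total for every oracle.

The *content* of a function is its graph in the function version of MIN, and its domain in the domain version. Write $V_e$ for the content of $\varphi_e$, and $V_{e,s}$ for its finite approximation at stage $s$. Thus $e\in\mathrm{MIN}_\varphi$ iff $V_e\ne V_j$ for all $j<e$.

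Let $L$ be the content of the constant zero function. It is an infinite computable set. Every c.e. subset of the content of a partial computable function is, uniformly, the content of a restriction of that function. We may therefore define functions by enumerating such subsets.

We use three standard facts, all uniform in indices.

- **(F1)** With oracle $\emptyset'$, one can search for a canonical index of a c.e. set, and the search halts iff the set is finite. One can also decide whether a c.e. set equals a given finite set.
- **(F2)** For a $\Sigma^0_2$ set $P$ there are uniformly computable sets $\Theta_x$ such that $x\in P$ iff $\Theta_x$ is finite.
- **(F3)** A partial $\emptyset'$-computable function has a total computable approximation that converges to it wherever it is defined.

## 3. Proof of Theorem A

Fix an optimal $\varphi$ and write MIN for $\mathrm{MIN}_\varphi$. Since MIN is $\Sigma^0_2$, it suffices to prove $\emptyset''\le_{tt}\mathrm{MIN}$.

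The first lemma lets a construction use its own optimality constant.

**Lemma 3.1.** *Let $G^q_{n,i}$, for $q,n\ge1$ and $i<2^n$, be uniformly c.e. subsets of $L$. There is a $q$ such that every $G^q_{n,i}$ equals $V_e$ for some $e<q2^n$.*

*Proof.* Form a numbering with content $G^{4^d}_{n,i}$ at position $2^d(2^{n+1}+2i+1)$, and empty content elsewhere. This position is less than $2^{d+n+2}$. So the set has a $\varphi$-index below $c\,2^{d+n+2}$, for a fixed $c$. Take $q=4^d$ with $2^d\ge4c$. ∎

The next two constructions are uniform in a parameter $q$, which we suppress. In each verification, $q$ is the value supplied by Lemma 3.1. For a given $n\ge1$, put $M=2^n$ and $J_n=[0,qM)$.

**Proposition 3.2.** $\emptyset'\le_{tt}\mathrm{MIN}$.

*Proof.* The *level* of $n$ at stage $s$ is
$$\left\lfloor \frac2M\,\bigl|\{e\in J_n:V_{e,s}\ne\emptyset\}\bigr|\right\rfloor .$$
It is nondecreasing in $s$ and at most $2q$. We build lists $\Lambda_0,\dots,\Lambda_{2q}$. Initially every $n$ is *unspent* and every $G_{n,i}$ is empty.

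At stage $s$, consider each unspent $n$ with $1\le n\le s$, and let $r$ be its level. Append $n$ to $\Lambda_r$ if it is not already there. If $n$ occupies position $x$ of $\Lambda_r$ and $x\in\emptyset'_s$, then *spend* $n$. This means choosing $M$ distinct elements
$$z_i\in L\setminus\bigcup_{e\in J_n}V_{e,s}$$
and setting $G_{n,i}=\{z_i\}$.

Every $n$ enters some list. Let $r$ be largest such that $\Lambda_r$ is infinite. Given $x$, compute the entry $n$ in position $x$ of $\Lambda_r$, the stage $s$ at which it was appended, and the set
$$Z_x=\{e\in J_n:V_{e,s}=\emptyset\}.$$
For all but finitely many $x$, this $n$ appears on no higher list. From stage $s$ on, it therefore has level $r$ for as long as it is unspent. For these $x$ we claim that
$$x\in\emptyset'\iff|\mathrm{MIN}\cap Z_x|\ge M.$$

If $x\in\emptyset'$, then $n$ is spent at some stage $t\ge s$. The least index $e$ of $\{z_i\}$ lies in $J_n$. Since $z_i\notin V_{e,t}$, we have $V_{e,t}=\emptyset$, so $e\in Z_x$. This gives $M$ minimal indices in $Z_x$.

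If $x\notin\emptyset'$, then $n$ is never spent, and its level remains $r$. Hence fewer than $M/2$ indices in $Z_x$ ever acquire nonempty content. At most one index with empty content is minimal, so $|\mathrm{MIN}\cap Z_x|<M/2+1\le M$.

Hard-coding the finitely many exceptional $x$ gives a truth-table reduction. ∎

We include the short proof of the hat-guessing theorem we need.

**Lemma 3.3** (Butler et al. [1]). *From $Q\ge1$ one can compute two finite teams $\mathcal A,\mathcal B$ and a guessing strategy with the following property. Each player receives a colour in $Q=\{0,\dots,Q-1\}$ and guesses it using only the colours of the other team. For every assignment of colours, some player is right.*

*Proof.* Let $\mathcal A=\{0,\dots,Q-1\}$, and let $\mathcal B$ be the set of all functions $Q^{\mathcal A}\to Q$. On seeing $u\in Q^{\mathcal A}$, player $b\in\mathcal B$ guesses $b(u)$.

On seeing $w\in Q^{\mathcal B}$, team $\mathcal A$ forms the set
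$$\{u\in Q^{\mathcal A}:b(u)\ne w(b)\text{ for every }b\in\mathcal B\}.$$
This set has fewer than $Q$ members. Otherwise some $b$ would map it onto $Q$, and so would take the value $w(b)$ on it. List it lexicographically as $u_0,\dots,u_{k-1}$. Player $a<k$ guesses $u_a(a)$, and the others guess $0$.

If all of $\mathcal B$ is wrong, then the true colouring of $\mathcal A$ is some $u_a$, and player $a$ is right. ∎

**Proposition 3.4.** *For any disjoint $\Sigma^0_2$ sets $P_0,P_1$ there is a set $D\le_{tt}\mathrm{MIN}$ with $P_0\subseteq D$ and $D\cap P_1=\emptyset$.*

*Proof.* Take teams for $Q=2q+1$ colours. Computably identify the positive integers $n$ with the pairs $(y,\text{player})$. Thus each $y$ has its own copy of the game.

*Containers.* We enumerate a set $F_n\subseteq L$ for each $n$. By (F2), choose uniformly computable sets $\Theta_n$ such that:

- for a player on team $\mathcal A$ in game $y$, $\Theta_n$ is finite iff $y\in P_0$;
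- for a player on team $\mathcal B$ in game $y$, $\Theta_n$ is finite iff $y\in P_1$.

At stage $s$, first examine each unmarked $e\in J_n$. If $V_{e,s}$ has an element not currently in $F_n$, mark $e$ and permanently ban one such element from $F_n$. Marks and bans are kept separately for each $n$. Then, if $s\in\Theta_n$, add to $F_n$ an unbanned element of $L$ larger than all its current elements.

There are only finitely many bans, so $F_n$ is finite iff $\Theta_n$ is finite. The never-marked indices form exactly the set
$$C_n=\{e\in J_n:V_e\subseteq F_n\}.$$
In particular, the sets $C_n$ are uniformly co-c.e.

*Colours.* Define
$$\mu_n=|\{V_e:e\in C_n\}|=|\mathrm{MIN}\cap C_n|,\qquad v(n)=\lfloor2\mu_n/M\rfloor<Q.$$
The function $v$ is truth-table computable from $\mathrm{MIN}\oplus\emptyset'$. By Proposition 3.2, it is truth-table computable from MIN.

If $F_n$ is finite, then $\emptyset'$ can find it, compute $V_e$ for every $e\in C_n$, and so compute $v(n)$. Hence there is a partial $\emptyset'$-computable function $a$ with the following property. Whenever all containers of the team opposing $n$ are finite, $a(n)$ is the guess of player $n$ under the colouring $v$.

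*Making guesses wrong.* Put
$$\mu_n(t)=|\{V_e\cap[0,t):e\in C_n\}|.$$
This is $\emptyset'$-computable and nondecreasing in $t$, with limit $\mu_n$. Let $t(n)$ be the least $t$ with $\mu_n(t)\ge a(n)M/2$, provided $a(n)$ is defined and such a $t$ exists. This is a partial $\emptyset'$-computable function.

Taking running maxima in (F3), we obtain computable numbers $\tau_s(n)$, nondecreasing in $s$. They have a finite limit $\tau(n)\ge t(n)$ whenever $t(n)$ is defined. If $z_0<z_1<\cdots$ is the enumeration of $F_n$, set
$$G_{n,i}=\{z_k:(\exists s)\ k<\tau_s(n)+i\}\qquad(i<M).$$
These sets are uniformly c.e. The definitions of $F_n$, $v$, $a$ and $t$ did not refer to them, so there is no circularity. Now fix $q$ by Lemma 3.1.

**Claim.** *If $F_n$ is infinite and $a(n)$ is defined, then $v(n)\ne a(n)$.*

If $t(n)$ is undefined, then $\mu_n<a(n)M/2$, so $v(n)<a(n)$.

Otherwise the sets $G_{n,i}$ are $M$ distinct subsets of $F_n$, and each has an index in $C_n$. They all agree below $t(n)$, because $z_k\ge k$. Thus
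$$\mu_n\ge\mu_n(t(n))+M-1\ge(a(n)+1)M/2,$$
and $v(n)>a(n)$. This proves the claim.

*Separation.* Let $D$ be the set of $y$ such that some player of team $\mathcal A$ in game $y$ is right under $v$. Then $D\le_{tt}\mathrm{MIN}$.

If $y\in P_0$, the containers of $\mathcal A$ are finite and those of $\mathcal B$ are infinite. By the claim, all of $\mathcal B$ is wrong, so $y\in D$ by Lemma 3.3. If $y\in P_1$, the claim shows that all of $\mathcal A$ is wrong, so $y\notin D$. ∎

*Proof of Theorem A.* By (F2), there are uniformly c.e. sets $H_x\subseteq L$ with $H_x\ne L$ iff $x\in\emptyset''$. By optimality, there is a computable $b$ such that both $H_x$ and $L$ occur among the $V_e$ with $e<b(x)$.

Define a partial $\emptyset'$-computable function $\theta(x,k)$ as follows. Search for the least $t$ such that there are at least $k$ distinct sets $V_e\cap[0,t)$ with $e<b(x)$. Output $0$ if $H_x$ and $L$ differ below $t$, and output $1$ otherwise.

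Let $k(x)=|\mathrm{MIN}\cap[0,b(x))|$. For $k=k(x)$ the search halts, and any two distinct sets $V_e$ with $e<b(x)$ already differ below $t$. Hence $\theta(x,k(x))$ is defined, and it equals $0$ iff $x\in\emptyset''$.

Apply Proposition 3.4 to $P_i=\{\langle x,k\rangle:\theta(x,k){\downarrow}=i\}$. Then
$$x\in\emptyset''\iff\langle x,k(x)\rangle\in D,$$
which is a truth-table reduction to MIN. ∎

## 4. Proof of Theorem B(1)

We first build a single block of indices. It contains a prescribed set $Y$, and its pattern of minimal indices has a colour that $\emptyset'$ can predict.

**Lemma 4.1.** *There is a computable function $N=N(n,q)\ge1$ with the following property. Suppose we are given c.e. sets $U_0,\dots,U_{n-1},Y$ and a computable sequence of colourings $\chi_s:\{0,1\}^N\to q$. We can uniformly enumerate subsets $B_0,\dots,B_{N-1}$ of $Y$, with $B_{N-1}=Y$, so that the following holds.*

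*Let $\pi(d)=1$ iff $B_d$ differs from every $U_i$ and from every $B_{d'}$ with $d'<d$. If $\chi_s$ is eventually equal to $\chi$, then $\emptyset'$ computes $\chi(\pi)$, uniformly in indices for the data.*

*Proof.* Enumerate at most one element of $Y$ per stage. A *growth stage* is a stage at which a new element appears. A *round* runs from one growth stage up to, but not including, the next. It runs forever if there is no next growth stage.

*A signal.* Let $\ell(s)$ be the largest $t\le s$ such that $Y_s$ agrees below $t$ with some $U_{i,s}$. Put $\ell(s)=0$ if $n=0$. Set $\beta_s=0$ if either of the following holds, and $\beta_s=1$ otherwise:

- $Y_s=U_{i,s}$ for some $i$;
- $s$ is a growth stage, and $\ell(s)$ exceeds the value of $\ell$ at every earlier growth stage.

The signal has two properties.

- **(S1)** If $Y$ is one of the $U_i$, then $\beta_s=0$ infinitely often. Otherwise $\beta_s=1$ for all large $s$.
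- **(S2)** In each round, the stages with $\beta_s=1$ form at most $n+1$ intervals.

For (S1), suppose $Y=U_i$. The first clause eventually always applies if $Y$ is finite, and the second applies infinitely often if $Y$ is infinite. If $Y$ differs from every $U_i$, then $\ell$ is bounded and both clauses eventually fail. For (S2), $Y_s$ is constant during a round, so each equality $Y_s=U_{i,s}$ holds on an interval.

*The size of the block.* Put $q'=q^{16^n}$. Choose $R$ so large that the following holds. For every $q'$-colouring of the subsets of an $R$-element set, there are a subset $S$ of size $(n+1)q'$ and numbers $k<l\le q'$ such that all subsets of $S$ of size $k$ or $l$ have the same colour. Such an $R$ is computable: apply the finite Ramsey theorem to the sizes $0,\dots,q'$, and then the pigeonhole principle.

Put $P=2n+R$ and $N=2P+1$. For $p<P$, *pair $p$* has first set $B_{2p}$ and second set $B_{2p+1}$. The last set $B_{N-1}$ always copies $Y$.

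*Runs.* A new run starts at stage $0$ and whenever $\chi_s$ changes. It abandons all instructions of the previous run.

At the start of a run, put the current $Y_s$ into every $B_d$. Wait for $P$ further elements $m_0,\dots,m_{P-1}$ of $Y$, called *markers*. Then, for each $p$, put all markers except $m_p$ into both sets of pair $p$.

From then on, pair $p$ becomes *touched* if at some stage some $U_{i,s}$ contains exactly the markers other than $m_p$. These sets of markers form an antichain, so each $U_i$ touches at most one pair during the run.

*Epochs.* An epoch starts when the markers are distributed, and again whenever a further pair becomes touched. Thus a run has at most $n+1$ epochs. Each epoch will have one *host* pair.

At the start of an epoch, *retire* all touched pairs and the host of the preceding epoch of this run, if there is one. Retired pairs receive no more elements during the run. There are at most $2n$ of them. The remaining pairs are *live*. In each live pair, enlarge both sets to their union.

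Let $\eta$ be an assignment of bits to the positions in retired pairs, and let $T$ be a set of live pairs. Define the string $\pi(\eta,T)$ to be

- $\eta$ on the retired pairs;
- $11$ on each pair in $T$;
- $10$ on each other live pair;
- $0$ at the last position.

Colour $T$ by the function $\eta\mapsto\chi_s(\pi(\eta,T))$. There are at most $q'$ colours. Find a set $S$ of live pairs and numbers $k<l$ as in the choice of $R$. Within $S$, choose the following, all disjoint:

- a host $h$;
- a set $S_0$ of $k$ pairs;
- $n+1$ *groups*, each of $l-k-1$ pairs.

There is room because $1+k+(n+1)(l-k-1)\le(n+1)l$.

Wait for the next new element $z$ of $Y$, and put it into the second set of every pair in $S_0$. From that stage until the epoch ends, follow these rules.

1. The second set of $h$ copies $Y$.
2. If $\beta_s=1$ and no group is open, *open* a group not yet opened in this round. To do so, put the newest element of $Y$ into the second set of each of its pairs.
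3. If $\beta_s=0$ and a group is open, *close* it. To do so, put the element used to open it into the first set of each of its pairs.

By (S2), a group is always available for rule 2. The two sets of a pair in a group differ exactly while the group is open.

*Verification.* Suppose $\chi_s$ converges to $\chi$. With $\emptyset'$, find the last run and decide whether its markers arrive. If they do, find its last epoch and decide whether that epoch's element $z$ arrives. If either wait lasts forever, then $Y$ is finite, and $\emptyset'$ computes all of $\pi$ by (F1).

Otherwise consider the last epoch. The sets in retired pairs are finite, so $\emptyset'$ computes their bits $\eta$ in $\pi$ by (F1).

Let $p$ be live. Its first set contains exactly the markers other than $m_p$. No $U_i$ has this property, and every set in another pair contains $m_p$. So the first bit of pair $p$ is $1$. If $p\ne h$, the same reasoning shows that its second bit is $1$ iff its two sets differ.

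The second set of $h$ is $Y$. It differs from the retired sets, which omit $z$, and from the other live sets, each of which omits a marker. Its bit is therefore $1$ iff $Y$ differs from every $U_i$. The last bit of $\pi$ is $0$.

Consequently $\pi=\pi(\eta,T)$ for some $T\subseteq S$, and (S1) leaves two cases.

- If $Y$ is one of the $U_i$, every opening is followed by a closing. Then $T=S_0$, which has size $k$.
- Otherwise exactly one group stays open forever. Then $T$ consists of that group, $S_0$ and $h$, and has size $l$.

In both cases $\chi(\pi)=\chi(\pi(\eta,S_0))$, which $\emptyset'$ can compute. ∎

*Proof of Theorem B(1).* Put
$$n_0=0,\qquad q_j=2^{2^{n_j}},\qquad n_{j+1}=n_j+N(n_j,q_j).$$
Block $j$ is $[n_j,n_{j+1})$. Identify its $q_j$ colours with the Boolean functions on $\{0,1\}^{n_j}$.

For each $r$, define a numbering $\varphi^r$ block by block. Fill block $j$ using Lemma 4.1. The $U_i$ are the contents of the earlier indices, and $Y$ is the content of $\psi_j$. The sequence $\chi_s$ is the (F3) approximation to $\Phi_r^{\emptyset'}(j)$, with invalid codes replaced by a default colouring. The last index of block $j$ computes $\psi_j$, so $\varphi^r$ is a Gödel numbering.

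Let $\pi_j$ be the characteristic string of $\mathrm{MIN}_{\varphi^r}$ on block $j$. The lemma gives a partial $\emptyset'$-computable function $\mathrm{val}$ such that
$$\Phi_r^{\emptyset'}(j)\text{ is a colouring }\chi\quad\Longrightarrow\quad\mathrm{val}(r,j)=\chi(\pi_j).\tag{2}$$

List all pairs $(\Psi_e,u_e)$ consisting of a Turing functional and a partial computable use bound. With $\emptyset'$, compute $0=a_0<a_1<\cdots$ as follows. Ask whether $u_e(\langle e,\sigma\rangle)$ converges for every $\sigma\in\{0,1\}^{n_{a_e}}$. If so, choose $a_{e+1}>a_e$ with $n_{a_{e+1}}$ above all these values. Otherwise put $a_{e+1}=a_e+1$.

For $\tau$ of length $n_{a_{e+1}}$, put $F^e_{a_{e+1}}(\tau)=1$ if
$$\Psi_e^\tau(\langle e,\tau{\restriction}n_{a_e}\rangle){\downarrow}=1,$$
and put $F^e_{a_{e+1}}(\tau)=0$ otherwise. This table is $\emptyset'$-computable. Given $r$, define successively, for $j=a_{e+1}-1,\dots,a_e$,
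$$\chi^{j}(\rho)=\bigl(\sigma\mapsto F^e_{j+1}(\sigma\rho)\bigr),\qquad F^e_j=\mathrm{val}(r,j).$$
The map $j\mapsto\chi^j$ is partial $\emptyset'$-computable, uniformly in $r$. By the recursion theorem, choose $r$ so that this map is $\Phi_r^{\emptyset'}$.

Use (2) and downward induction within each interval $[a_e,a_{e+1})$. All these objects are defined, and
$$F^e_j(\sigma)=F^e_{j+1}(\sigma\pi_j).\tag{3}$$
Therefore the set
$$A=\{\langle e,\sigma\rangle:|\sigma|=n_{a_e}\text{ and }F^e_{a_e}(\sigma)=0\}$$
is $\Delta^0_2$.

Let $X=\mathrm{MIN}_{\varphi^r}$, and suppose that $(\Psi_e,u_e)$ wtt-reduces $A$ to $X$. For $\sigma=X{\restriction}n_{a_e}$, equation (3) gives
$$F^e_{a_e}(\sigma)=F^e_{a_{e+1}}(X{\restriction}n_{a_{e+1}})=A(\langle e,\sigma\rangle).$$
This contradicts the definition of $A$. ∎

## 5. Windows

The remaining two constructions share a framework. There are computable blocks $I_j=[n_j,n_{j+1})$, now with $n_0=2$. The last index $c_j$ of $I_j$ will compute $\psi_j$, which makes the numbering a Gödel numbering. Put
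$$\varepsilon_j=n_j+1,\qquad q_j=2^{2^{n_j}}.$$
We identify subsets of $I_j$ with their characteristic strings.

A *window* in block $j$ is a pair $w=(S,K)$, where $S\subseteq I_j\setminus\{c_j\}$ and $K$ is a set of integers such that
$$|K|>\varepsilon_j\qquad\text{and}\qquad\varepsilon_j<k<|S|-\varepsilon_j\quad\text{for all }k\in K.$$
Its family of patterns is
$$[w]=\{T\subseteq S:|T|\in K\}.$$
Write $(S',K')\le(S,K)$ if $S'\subseteq S$ and $K'\subseteq K$.

Every window has *rank at least $0$*. A window $w$ has *rank at least $t+1$* if it has rank at least $t$ and every $q_j$-colouring of $[w]$ is constant on $[w']$ for some window $w'\le w$ of rank at least $t$. These properties are decidable.

**Lemma 5.1.** *Given $n_j$ and $t$, every sufficiently long interval in $I_j\setminus\{c_j\}$ contains a window of rank at least $t$. A sufficient length can be computed.*

*Proof.* We show by induction on $t$ that, if $|K|\ge q_j^t(\varepsilon_j+1)$ and $\min K>\varepsilon_j$, then $(S,K)$ has rank at least $t$ for all sufficiently large $S$.

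This is clear for $t=0$. For the induction step, Ramsey's theorem gives a large $S'\subseteq S$ on whose subsets the colour depends only on cardinality. At least $|K|/q_j$ of the cardinalities in $K$ have the same colour, and the induction hypothesis applies to them. A sufficient length is then found by search. ∎

The parameters $\varepsilon_j$ and $q_j$ depend only on $n_j$. We may therefore choose $n_{j+1}$ to accommodate any prescribed number of windows of any prescribed rank.

**Eliminating a block.** Let $w$ have rank at least $t+1$ in block $j$, and let $F$ be a Boolean function on $\{0,1\}^{n_{j+1}}$. Colour $\rho\in[w]$ by the function $\sigma\mapsto F(\sigma\rho)$. We can effectively find $w'\le w$ of rank at least $t$, and a function $F^-$, such that
$$F(\sigma\rho)=F^-(\sigma)\qquad\text{for all }\sigma\in\{0,1\}^{n_j}\text{ and }\rho\in[w'].\tag{4}$$
We can next eliminate block $j-1$ from $F^-$, and so on. The number of colours needed in a block does not depend on how many higher blocks have been eliminated.

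The next lemma will place the true pattern of minimal indices inside prescribed windows.

**Lemma 5.2 (steering).** *Let $(S_j,K_j)$ be a $Z$-computable sequence of windows, one in each block. Put $h_j=\max S_j$ and $C_r=W_r^Z$. Suppose the sets $N_r$ are uniformly $Z$-c.e. and satisfy the following.*

*(a) $|(N_r\mathbin\triangle C_r)\cap S_j|\le\varepsilon_j$ for all $r$ and $j$.*

*(b) A partial $Z$-computable function of $(r,d)$ decides whether $d\in N_r$, whenever $d\in C_r\cap(S_j\setminus\{h_j\})$ for some $j$.*

*Then there is an $r$ such that $|N_r\cap S_j|\in K_j$ for all $j$.*

*Proof.* Given $r$, run the following $Z$-computable process for every $j$ in parallel. It *presses* certain indices and maintains a set $H\subseteq N_r\cap S_j$, initially empty. By the recursion theorem, we may assume that $C_r$ is the set of all pressed indices. The process repeats these steps.

1. If $|H|\notin K_j$, press an element $d\in S_j\setminus\{h_j\}$ that is neither pressed nor in $H$, and halt if there is none. Use (b) to decide whether $d\in N_r$. If it is, add it to $H$.
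2. If $|H|\in K_j$, wait for an element of $(N_r\cap S_j)\setminus H$ to appear, and add it to $H$.

An element added by step 2 was not pressed earlier and is never pressed later. By (a), step 2 is completed at most $\varepsilon_j$ times.

The number $|H|$ starts at $0$ and increases by at most one at a time. It can pass a member of $K_j$ only by completing step 2. Since $|K_j|>\varepsilon_j$, we always have $|H|\le\max K_j$.

When step 1 applies, $|H|<\max K_j$. By (a), at most $\varepsilon_j$ pressed elements of $S_j$ lie outside $H$. Counting $h_j$, at most $\max K_j+\varepsilon_j<|S_j|$ elements are unavailable. So the process never halts.

Only finitely many steps can be completed, so the process eventually waits forever in step 2. Then $H=N_r\cap S_j$ and $|H|\in K_j$. ∎

## 6. Proof of Theorem B(2)

Choose the blocks so that $I_j\setminus\{c_j\}$ consists of $j+2$ consecutive intervals, called *zones*, each containing a window of rank at least $1$.

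**Choosing windows.** We computably install windows and enumerate a set $A$. Initially, install a window in the highest zone of each block.

Let $\Gamma_e$ list the partial computable maps from numbers to truth-table conditions. Requirement $e$ is initially unsatisfied and has starting block $a_e=e$.

At stage $s$, take the least unsatisfied $e\le s$, if there is one, for which $\Gamma_e(\langle e,\sigma\rangle)$ has converged for every $\sigma$ of length $n_{a_e}$. It acts as follows.

1. Choose $b>a_e$ with $n_b$ above all queries in these conditions. For $|\tau|=n_b$, let $F_b(\tau)$ be the truth value of $\Gamma_e(\langle e,\tau{\restriction}n_{a_e}\rangle)$ on $\tau$.
2. For $j=b-1,\dots,a_e$, eliminate block $j$ from $F_{j+1}$ as in (4), using the highest unused zone. Install the resulting window in place of the old one, and call the resulting function $F_j$.
3. For each $\sigma$ of length $n_{a_e}$, enumerate $\langle e,\sigma\rangle$ into $A$ iff $F_{a_e}(\sigma)=0$.
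4. Declare $e$ satisfied. Choose $B$ larger than $b$ and than all earlier values of $b$ and $B$. *Reset* every $e'>e$ by declaring it unsatisfied and setting $a_{e'}=B+e'$.

Only requirements $e\le j$ can change the window in block $j$. Each does so at most once, because it acts again only after a reset has moved it beyond all blocks used so far. Thus the zones suffice, and the final windows $w_j=(S_j,K_j)$ form a $\emptyset'$-computable sequence.

**Claim.** *If $X\cap I_j\in[w_j]$ for all $j$, then $A\not\le_{tt}X$.*

By induction, each requirement is reset finitely often. If $\Gamma_e$ is total, then $e$ acts after its last reset, and the windows it installs are final. Let $\sigma=X{\restriction}n_{a_e}$. By (4), the value of $\Gamma_e(\langle e,\sigma\rangle)$ on $X$ is $F_{a_e}(\sigma)$. No other action uses this witness, so $A(\langle e,\sigma\rangle)=1-F_{a_e}(\sigma)$. This proves the claim.

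**The numbering.** Let $C_r=W_r^{\emptyset'}$. There are uniformly c.e. sets $D^r_d\subseteq L$ such that $D^r_d=L$ for $d\notin C_r$, while the sets $D_d^r$ for $d\in C_r$ are finite, nonempty and pairwise distinct. Indeed, apply (F2) to $C_r$, and enumerate the first $\langle d,t\rangle+1$ elements of $L$ once $\Theta_d$ has $t$ elements. Here the pairing function is increasing in $t$.

Define $\varphi^r$ as follows. Put $V_0=\emptyset$, $V_1=L$ and $\varphi^r_{c_j}=\psi_j$. Any other index $d\in I_j$ has empty content unless a window $(S,K)$ with $d\in S$ is installed. In that case:

- if $d=\max S$, let $\varphi_d^r=\psi_j$;
- otherwise let $V_d$ copy $D^r_d$, and enlarge it to $L$ if this window is ever replaced.

Put $N_r=\mathrm{MIN}_{\varphi^r}$, which is uniformly $\emptyset'$-c.e. An index in $I_j\setminus S_j$ has content $\emptyset$ or $L$, or is a copy of $\psi_j$ lying above $h_j=\max S_j$. Hence $N_r\cap I_j\subseteq S_j$.

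Now let $d\in S_j\setminus\{h_j\}$. If $d\notin C_r$, then $V_d=L$, so $d\notin N_r$. If $d\in C_r$, then $d$ is minimal unless $V_d=V_i$ for some $i<n_j$. This exception occurs for at most $n_j$ such indices $d$. Allowing also for $h_j$, we obtain condition (a) of Lemma 5.2. Condition (b) holds by (F1).

That lemma, with $Z=\emptyset'$, gives an $r$ such that $N_r\cap I_j\in[w_j]$ for every $j$. By the claim, the c.e. set $A$ is not tt-reducible to $\mathrm{MIN}_{\varphi^r}$. Hence neither is $\emptyset'$. ∎

## 7. Proof of Theorem C

### Windows that avoid a cone

For a sequence $w=(w_j)$ with one window in each block, put
$$[w]=\{X:(\forall j)\ X\cap I_j\in[w_j]\}.$$
Compare such sequences coordinatewise. Let $\lambda_j=2^{n_j+1}$.

**Lemma 7.1.** *Suppose $w\le_T Z$ and each $w_j$ has rank at least $(t+1)\lambda_j$. Then there is a $Z'$-computable $w^*\le w$ such that each $w_j^*$ has rank at least $t\lambda_j$, and*
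$$Z'\not\le_T X\oplus Z\qquad\text{for every }X\in[w^*].$$

*Proof.* Using $Z'$, perform one task for each pair $(e,\sigma)$ with $\sigma\in\{0,1\}^{n_e}$, in order of increasing $e$.

We maintain a sequence $u\le w$, initially $w$, together with an index for a reduction $(u\oplus Z)'\le_TZ'$. We also ensure that $u_j$ has rank at least
$$t_j=(t+1)\lambda_j-\#\{\text{completed tasks }(e',\sigma')\text{ with }e'\le j\}.$$
Since $\sum_{e'\le j}2^{n_{e'}}<\lambda_j$, we always have $t_j>t\lambda_j$.

Consider the task $(e,\sigma)$. Call $u'\le u$ *permitted* if $u'_j=u_j$ for $j<e$, and $u_j'$ has rank at least $t_j-1$ for $j\ge e$. A set or string *fits* $u'$ if it extends $\sigma$ and its pattern lies in $[u'_j]$ on each block $j\ge e$ that it covers.

For $x\in\omega$ and $i\in\{0,1\}$, let $\mathcal Q_{x,i}$ be the class of permitted $u'$ such that no set $X$ fitting $u'$ satisfies $\Phi_e^{X\oplus Z}(x){\downarrow}=i$. Every fitting string that ends at a block boundary extends to a fitting set. Hence these are uniformly $\Pi^0_1(u\oplus Z)$ classes, and they are computably bounded.

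**Claim.** *For every $x$, at least one of $\mathcal Q_{x,0}$ and $\mathcal Q_{x,1}$ is nonempty.*

For $b>e$ and $|\tau|=n_b$, let $F(\tau)=1$ if $\Phi_e^{\tau\oplus Z}(x){\downarrow}=1$, and let $F(\tau)=0$ otherwise. Eliminate the blocks $b-1,\dots,e$. This gives a permitted $u^b$ such that $F$ is constant on the strings of length $n_b$ that fit $u^b$. So there is an $i_b\in\{0,1\}$ that none of these strings produces as output.

By compactness, the sequence $(u^b,i_b)$ has an accumulation point $(u',i)$. A convergent computation uses only finitely many blocks, so $u'\in\mathcal Q_{x,i}$. This proves the claim.

Suppose $\mathcal Q_{x,Z'(x)}$ were empty for every $x$. Then $Z'(x)$ would be the unique $i$ for which $\mathcal Q_{x,i}$ is empty. Emptiness is c.e. in $u\oplus Z$, so we would have
$$(u\oplus Z)'\le_TZ'\le_Tu\oplus Z,$$
which is impossible.

Thus $Z'$ can find an $x$ with $\mathcal Q_{x,Z'(x)}\ne\emptyset$. The low basis theorem [9], in its uniform relativized form, gives a member $u'$ of this class and an index for a reduction
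$$(u'\oplus u\oplus Z)'\le_T(u\oplus Z)'.$$
Replace $u$ by $u'$. This completes the task and ensures that $\Phi_e^{X\oplus Z}\ne Z'$ for every $X\in[u']$ extending $\sigma$.

Block $j$ is changed only by tasks with $e\le j$. Let $w_j^*$ be its value after those tasks. Then $w^*$ has the required properties. ∎

### A general theorem

**Theorem 7.2.** *Let $1\le p\le m$, and let $E$ be an equivalence relation on partial computable functions with the following properties.*

- **(H1)** *The relation $\psi_a\mathrel E\psi_b$ is $\Sigma^0_{m+1}$.*
- **(H2)** *There is a numbering $\delta$ such that $\delta_x\mathrel E\delta_y$ iff $x=y$ or $x,y\in\emptyset^{(m+1)}$.*
- **(H3)** *For every total $f\le_T\emptyset^{(p)}$ there is a computable $g$ with $\psi_{g(x)}\mathrel E\psi_{f(x)}$ for all $x$.*

*Then there is a Gödel numbering $\varphi$ with $\emptyset^{(k+1)}\not\le_T\mathrm{MIN}^E_\varphi\oplus\emptyset^{(k)}$ for every $k<p$.*

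*Proof.* Choose the blocks and a computable sequence of windows so that the $j$-th window has rank at least $p\lambda_j$. Apply Lemma 7.1 successively with $Z=\emptyset,\emptyset',\dots,\emptyset^{(p-1)}$. We obtain a $\emptyset^{(p)}$-computable sequence $w_j=(S_j,K_j)$ such that
$$\emptyset^{(k+1)}\not\le_TX\oplus\emptyset^{(k)}\qquad\text{for all }X\in[w]\text{ and }k<p.$$
It remains to arrange that $\mathrm{MIN}^E_\varphi\in[w]$.

Put $Z=\emptyset^{(m)}$, $C_r=W_r^Z$ and $h_j=\max S_j$. Fix $x_0\in Z'$ and write $\bot=\delta_{x_0}$. Choose an injective computable $\kappa$ with $d\in C_r$ iff $\kappa(r,d)\in Z'$.

Let $f(r,d)$ be a $\psi$-index of
$$\begin{cases}\psi_j&\text{if }d=h_j\text{ for some }j,\\ \delta_{\kappa(r,d)}&\text{if }d\in S_j\setminus\{h_j\}\text{ for some }j,\\ \bot&\text{otherwise.}\end{cases}$$
We can take $f\le_T\emptyset^{(p)}$. Obtain $g$ from (H3). Put $\varphi^r_{c_j}=\psi_j$, and put $\varphi^r_d=\psi_{g(r,d)}$ at all other indices. Each $\varphi^r$ is a Gödel numbering.

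Let $N_r$ be the *complement* of $\mathrm{MIN}^E_{\varphi^r}$. By (H1), it is uniformly $Z$-c.e. Every index in $I_j\setminus S_j$ is equivalent to index $0$ or, in the case of $c_j$, to $h_j$. Hence $\mathrm{MIN}^E_{\varphi^r}\cap I_j\subseteq S_j$.

Consider the indices in $S_j\setminus\{h_j\}$. Those in $C_r$ are equivalent to index $0$, so they belong to $N_r$. This gives condition (b) of Lemma 5.2.

Those outside $C_r$ are pairwise inequivalent, and none is equivalent to $\bot$. Such an index is nonminimal only if it is equivalent to an index below $n_j$. So at most $n_j$ of them belong to $N_r$. Allowing also for $h_j$, we obtain condition (a).

Apply Lemma 5.2 to the windows $(S_j,\{|S_j|-k:k\in K_j\})$. For the resulting $r$, we have $\mathrm{MIN}^E_{\varphi^r}\in[w]$. ∎

### Checking the hypotheses

We apply Theorem 7.2 with the following parameters.

| $E$ | $m$ | $p$ |
|---|---|---|
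| $=^*$ | $2$ | $1$ |
| $\equiv_{\mathrm m}$ | $2$ | $2$ |
| $\equiv_{\mathrm T^{(n)}}$ | $n+3$ | $n+2$ |

In each case (H1) is the usual quantifier count [16, §1.3].

**Finite differences.** Choose a computable $c$ such that $W_{c(x)}$ is cofinite iff $x\in\emptyset'''$. Let $\delta_x$ be the zero function restricted to
$$\{\langle y,z\rangle:y\ne x\text{ or }z\in W_{c(x)}\}.$$
This gives (H2). For (H3), let $f_s$ be a computable approximation to $f\le_T\emptyset'$, and put $\psi_{g(x)}(y)\simeq\psi_{f_y(x)}(y)$. Both arguments work for functions and for domains.

For the other relations we use three published results.

- **(P1)** For every $\Sigma^0_3$ equivalence relation $R$ there are uniformly c.e. sets $A_x$ with $x\mathrel Ry$ iff $A_x\equiv_{\mathrm m}A_y$, in the usual sense of $\equiv_{\mathrm m}$. This is due to Fokina, Friedman and Nies [5].
- **(P2)** For every $\Sigma^0_4(Z)$ equivalence relation $R$ there are uniformly $Z$-c.e. sets $A_x$ with $x\mathrel Ry$ iff $A_x\oplus Z\equiv_TA_y\oplus Z$. This is the theorem of Ianovski, Miller, Ng and Nies [6], relativized to $Z$.
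- **(P3)** For each $n$ there is a computable $J$ with $W_{J(e)}^{(n)}\equiv_TW_e^{\emptyset^{(n)}}\oplus\emptyset^{(n)}$ for all $e$. This is the uniform relativized Sacks jump theorem, iterated $n$ times [14, VIII.3].

We also need the following construction, of the kind underlying the fixed-point theorems of [8].

**Lemma 7.3.** *If $f\le_TZ''$ is total, there are uniformly $Z$-c.e. sets $B_x$ of the following form. One column of $B_x$ differs finitely from $W^Z_{f(x)}$, all earlier columns are finite, and all later columns equal $\omega$.*

*Proof.* The graph of $f$ is $\Sigma^0_3(Z)$. So there are uniformly $Z$-computable sets $\Theta_{x,c}$ such that $f(x)=y$ iff $\Theta_{x,\langle y,z\rangle}$ is infinite for some $z$.

Whenever $s\in\Theta_{x,c}$ with $c=\langle y,z\rangle$, enumerate $W^Z_{y,s}$ into column $c$ of $B_x$, and enumerate $[0,s]$ into all later columns. The least $c$ with $\Theta_{x,c}$ infinite is the required column. ∎

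**Many-one equivalence.** With $Z=\emptyset$, Lemma 7.3 gives $B_x\equiv_{\mathrm m}W_{f(x)}$ under our convention on computable sets. This is (H3).

For (H2), apply (P1) to the disjoint union of four copies of the relation "$x=y$ or $x,y\in\emptyset'''$". There are only three ordinary many-one degrees of computable sets. So some copy is mapped entirely to noncomputable sets, and this copy gives (H2).

**Turing equivalence of $n$-th jumps.** Put $Z=\emptyset^{(n)}$. The relation in (H2) is $\Sigma^0_4(Z)$, so (H2) follows from (P2) and (P3).

For (H3), let $f\le_T\emptyset^{(n+2)}=Z''$. The sets $W_y^{(n)}$ are uniformly $Z$-c.e., and each computes $Z$. Lemma 7.3 therefore gives uniformly $Z$-c.e. sets $B_x$ with
$$B_x\oplus Z\equiv_TW_{f(x)}^{(n)}.$$
By (P3), there is a computable $g$ with $W_{g(x)}^{(n)}\equiv_TW_{f(x)}^{(n)}$. This is (H3).

Theorem 7.2 now applies in all three cases, which proves Theorem C. ∎
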